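\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Monodromy rank and generic $L$-packets]
{On monodromy rank and generic $L$-packets of the $p$-adic $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Asgari and Schmidt that the $L$-packet of a
non-supercuspidal representation of the $p$-adic $\GSp(4)$ has a generic member exactly
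when its adjoint $L$-function has no pole at $s=1$. Both conditions turn out to say that
the monodromy operator has the largest rank allowed by the semisimple part of the
parameter. No $L$-function has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with Weil group $W_F$. The
non-supercuspidal irreducible admissible representations $\Pi$ of $\GSp(4,F)$ are known
from the work of Sally and Tadi\'c \cite{ST}. Roberts and Schmidt \cite[Sect.\ 2.4]{RS}
attached to each of them an $L$-parameter
$$
 \varphi_\Pi=(\rho,N),\qquad \rho:W_F\longrightarrow\GSp(4,\C),\qquad N\in\ssp(4,\C).
$$
Write $\Ad$ for the action of $\GSp(4,\C)$ on $\ssp(4,\C)$. The subject of this note is
the following result of Asgari and Schmidt \cite[Theorem 4]{AS}, which confirms a case of
a conjecture of Gross--Prasad and Rallis \cite[Conj.\ 2.6]{GP}. It is Theorem \ref{main}
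below.

\smallskip
\emph{For $\Pi$ as above, $L(s,\varphi_\Pi,\Ad)$ has no pole at $s=1$ precisely when some
member of the $L$-packet of $\Pi$ is generic.}
\smallskip

The proof in \cite{AS} determines the kernel of $\ad(N)$ and the adjoint $L$-function for
each of the twenty-five types of representations, and then locates the poles. We use only
one invariant of $N$, its rank. A uniform argument (Lemma \ref{ranklemma}) shows that
there is no pole at $s=1$ exactly when $N$ has maximal rank among the monodromy operators
compatible with $\rho$. What remains is an upper bound for this rank, which comes from
Schur's lemma and the Jordan normal form (Section \ref{ranks}). About the representations
of $\GSp(4,F)$ we use only the data in terms of which the theorem is stated in \cite{AS}:
the list of representations, with the generic ones marked, and their parameters.

Other proofs are known. Gan and Takeda gave a more concise verification than that of
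\cite{AS} in \cite[Prop.\ 13.2]{GT2}, and treated the supercuspidal packets in \cite{GT1}.
Gan and Ichino \cite[Prop.\ B.1]{GI} deduced the conjecture for general groups from
expected properties of the local Langlands correspondence. Their argument rests on
Shahidi's local coefficients and on the agreement of Langlands--Shahidi factors with Artin
factors; ours makes no appeal to either.

The closest precursor of our method is the result of Cunningham, Dijols, Fiori and Zhang
\cite[Prop.\ 4.4]{CDFZ} that holomorphy at $s=1$ is equivalent to the openness of the
orbit of $N$ under the centralizer of $\rho$. Lemma \ref{ranklemma} is a variant of it.
We prove the lemma from scratch, but the duality behind the proof is the one they use. For
$\GL(n)$ the link between genericity and maximal monodromy is also familiar; see for
instance \cite{AHTW}. The simplification offered here is that in $\ssp(4)$ a single
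integer detects openness, and that this integer is easy to read off from $\rho$.

\section{Notation and Preliminaries}

\subsection{The dual group}\label{dual}
Let $V=\C^4$ with its symplectic form $\langle\,,\rangle$, let $\lambda$ be the multiplier
character of $\GSp(4,\C)$, and put $\g=\ssp(4,\C)$. Then
$\Ad\cong\lambda^{-1}\otimes\Sym^2V$. The form $\tr(XY)$ on $\g$ is invariant and
non-degenerate, and
\begin{equation}\label{traceeq}
 \tr(X[A,N])=\tr(A[N,X])\qquad\text{for all }A,N,X\in\gl(4,\C).
\end{equation}

We shall need that \emph{nilpotent elements of $\g$ of equal rank are conjugate under
$\GL(4,\C)$.} Indeed, the only two Jordan types in dimension four with the same rank are
$(2,2)$ and $(3,1)$. If $Y\in\g$ had type $(3,1)$, then $Y^2$ would have rank one. But the
form $\langle Y^2u,v\rangle=-\langle Yu,Yv\rangle$ is alternating, so its rank is even.

\subsection{Parameters and their $L$-functions}
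Let $I\subset W_F$ be the inertia group, $\Phi$ an inverse Frobenius element, and $q$ the
order of the residue field. Let $\nu$ be the unramified character with $\nu(\Phi)=q^{-1}$.
For a continuous semisimple $\rho:W_F\to\GSp(4,\C)$ and an integer $i$, put
$$
 \g_i=\{X\in\g:\ \rho(w)X\rho(w)^{-1}=\nu(w)^iX\ \text{ for all }w\in W_F\}.
$$
Then $[\g_i,\g_j]\subset\g_{i+j}$. Since $\Ad\circ\rho$ is semisimple, the trace form pairs
$\g_i$ perfectly with $\g_{-i}$. Every $Y\in\g_1$ is conjugate to $q^{-1}Y$ and is
therefore nilpotent. We set
$$
 m(\rho)=\max\{\rk Y:\ Y\in\g_1\}\leq3.
$$

An $L$-parameter is a pair $\varphi=(\rho,N)$ with $N\in\g_1$, taken up to conjugation.
Its adjoint $L$-function is
$$
 L(s,\varphi,\Ad)=\det\big(1-q^{-s}\Ad(\rho(\Phi))\,\big|\,(\ker\ad(N))^I\big)^{-1}.
$$
A pole at $s=1$ means that $\Phi$ has the eigenvalue $q$ on $(\ker\ad(N))^I$. As $I$ and
$\Phi$ generate $W_F$, we obtain
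\begin{equation}\label{poleeq}
 L(s,\varphi,\Ad)\text{ is holomorphic at }s=1
 \iff \g_{-1}\cap\ker\ad(N)=0.
\end{equation}

\subsection{The non-supercuspidal representations}\label{list}
We quote the classification from \cite{ST} and \cite[Sects.\ 2.2 and 2.4]{RS}. According
to their supercuspidal support, the non-supercuspidal irreducible admissible
representations of $\GSp(4,F)$ fall into cases I--XI. Those with a given support are
labeled a, b, \dots. In cases I, VII and X there is only one, which we regard as being of
type a.
\begin{enumerate}
 \item[(i)] The generic representations are exactly those of type a.
 \item[(ii)] The representations with a given support have parameters $(\rho,N)$ with a
  common $\rho$. Table \ref{table} records $\rho$, the conditions on the inducing data,
  and the rank of each $N$.
 \item[(iii)] Types VIa and VIb have the same parameter, as do VIIIa and VIIIb.
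\end{enumerate}
In the table, $\chi,\chi_1,\chi_2$ are characters, $\xi$ is a character of order two,
$\mu$ is an irreducible two-dimensional representation of $W_F$, and $\omega=\det\mu$. We
have suppressed a twist of $\rho$ by a character, since it does not change $\Ad\circ\rho$.

\section{Computation of maximal ranks}\label{ranks}

Let $(\rho,N_{\rm a})$ be the parameter of a representation of type a. We show that
\begin{equation}\label{maxeq}
 m(\rho)=\rk N_{\rm a}.
\end{equation}
Since $N_{\rm a}\in\g_1$, we only have to prove that $\rk Y\leq\rk N_{\rm a}$ for every
$Y\in\g_1$. In case IV this is automatic, because $\rk N_{\rm a}=3$.

\medskip
\underline{Cases III, V, VI and IX:} Here $\rk N_{\rm a}=2$. Suppose that $\rk Y=3$. Then
$Y$ is a single Jordan block, and $W_F$ acts on the four lines $Y^kV/Y^{k+1}V$ by
characters $\eta,\nu\eta,\nu^2\eta,\nu^3\eta$. This is impossible in case IX, where $\rho$
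has no one-dimensional constituent. In the other three cases
$$
 \rho\cong(\nu^{1/2}\oplus\nu^{-1/2})\otimes(\chi\oplus1),\qquad\chi\neq\nu^{\pm2},
$$
with $\chi=\xi$ in case V and $\chi=1$ in case VI. The pairs $\{\nu^{\pm1/2}\chi\}$ and
$\{\nu^{\pm1/2}\}$ would have to be $\{\eta,\nu\eta\}$ and $\{\nu^2\eta,\nu^3\eta\}$ in
some order. This gives $\chi=\nu^{\pm2}$, a contradiction.

\medskip
\underline{Cases I, II, X and XI:} Let $\rho_1,\rho_2,\dots$ be the irreducible summands
of $\rho$, in the order of the table. By Schur's lemma, the $(i,j)$ block of $Y$ vanishes
unless $\rho_i\cong\nu\rho_j$. Determinants show that $\mu\not\cong\nu\mu$, so only pairs
of characters with quotient $\nu$ matter.

In case I the quotients for $i\neq j$ are $\chi_1^{\pm1}$, $\chi_2^{\pm1}$ and
$\chi_1^{\pm1}\chi_2^{\pm1}$, and in case X they are $\omega^{\pm1}$. The conditions in
the table say that none of these is $\nu$, so $Y=0$. In case II we have
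$\rho_2/\rho_3=\nu$, and the conditions prevent the other quotients $\nu^{-1}$,
$\chi^{\pm2}$, $\chi^{\pm1}\nu^{\pm1/2}$ from being $\nu$. In case XI the only quotient
equal to $\nu$ is $\rho_1/\rho_3$. So in cases II and XI the matrix $Y$ has at most one
non-zero entry, and $\rk Y\leq1=\rk N_{\rm a}$.

\medskip
\underline{Cases VII and VIII:} Here $\rho\cong\chi\mu\oplus\mu$ with multiplier
$\chi\omega$, where $\chi=1$ in case VIII. Let $\End^0(\mu)\cong\omega^{-1}\Sym^2\mu$ be
the trace zero part of $\End(\mu)$. Then
$$
 \Ad\circ\rho\cong(\chi\omega)^{-1}\Sym^2\rho
 \cong\chi\End^0(\mu)\oplus\End(\mu)\oplus\chi^{-1}\End^0(\mu).
$$
A character $\eta$ occurring in $\End(\mu)$ satisfies $\eta\mu\cong\mu$, so $\eta^2=1$ and
in particular $\eta\neq\nu$. If it occurs in $\End^0(\mu)$, then $\eta\neq1$ by Schur's
lemma. Hence $\nu$ can occur in $\Ad\circ\rho$ only if $\chi=\nu^{\pm1}\xi$ for some $\xi$
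of order two with $\xi\mu\cong\mu$. This is excluded in case VII and impossible for
$\chi=1$. Thus $Y=0$, and (\ref{maxeq}) is proved.

\section{The genericity criterion}

\begin{lemma}\label{ranklemma}
Let $\varphi=(\rho,N)$ be any $L$-parameter for $\GSp(4,F)$. Then $L(s,\varphi,\Ad)$ is
holomorphic at $s=1$ if and only if $\rk N=m(\rho)$.
\end{lemma}

\begin{proof}
Suppose that $L(s,\varphi,\Ad)$ is holomorphic at $s=1$. If $X\in\g_{-1}$ is orthogonal to
$[\g_0,N]$, then by (\ref{traceeq}) the element $[N,X]$ of $\g_0$ is orthogonal to $\g_0$.
So $[N,X]=0$, and $X=0$ by (\ref{poleeq}). This shows that $[\g_0,N]=\g_1$. The map
$$
 \g_0\longrightarrow\g_1,\qquad A\longmapsto e^ANe^{-A},
$$
therefore has surjective differential at $0$, and its image contains a neighborhood of
$N$ in $\g_1$. The minors of size $1+\rk N$ vanish on this neighborhood, hence on all of
$\g_1$. Thus $\rk N=m(\rho)$.

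Now suppose that $\rk N=m(\rho)$, and let $Y\in\g_1$. For small $t\in\C$, the rank of the
nilpotent element $N+tY\in\g_1$ is at least $\rk N$ by semicontinuity, and at most $\rk N$
by assumption. By \ref{dual}, the curve $N+tY$ lies in the $\GL(4,\C)$-conjugacy class of
$N$ for small $t$. This class is a locally closed submanifold of $\gl(4,\C)$ with tangent
space $[\gl(4,\C),N]$ at $N$, so $Y=[A,N]$ for some $A\in\gl(4,\C)$. If $X\in\g_{-1}$
commutes with $N$, then (\ref{traceeq}) gives $\tr(XY)=0$. Since $Y\in\g_1$ was arbitrary,
$X=0$. By (\ref{poleeq}) there is no pole at $s=1$.
\end{proof}

\begin{theorem}[Asgari--Schmidt]\label{main}
Let $\Pi$ be a non-supercuspidal irreducible admissible representation of $\GSp(4,F)$, and
let $\varphi$ be its $L$-parameter. The following are equivalent.
\begin{enumerate}
 \item[(A)] $L(s,\varphi,\Ad)$ is holomorphic at $s=1$.
 \item[(B)] Some representation in cases {\rm I--XI} with parameter $\varphi$ is generic.
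\end{enumerate}
\end{theorem}

\begin{proof}
If (B) holds, then $\varphi$ is the parameter of a representation of type a by
\ref{list}(i). So (A) follows from (\ref{maxeq}) and Lemma \ref{ranklemma}.

If (A) holds and $\varphi=(\rho,N)$, then $\rk N=m(\rho)\geq\rk N_{\rm a}$ by
Lemma \ref{ranklemma}. The last column of Table \ref{table} shows that $\Pi$ is of type a,
VIb or VIIIb. Now (B) follows from \ref{list}(i) and (iii).
\end{proof}

\begin{rem}
The packets in the list that are to be completed by a supercuspidal representation are
those of types Va and XIa; see \cite[Remark 5]{AS}. They already have a generic member, so
counting supercuspidal members does not affect (B).
\end{rem}

\begin{rem}
Although the proof does not use them, the explicit $L$-functions of \cite{AS} can also be
organized by the rank of $N$. Let $S_n$ be the indecomposable Weil--Deligne representation
with constituents $\nu^{(n-1)/2},\dots,\nu^{(1-n)/2}$. The kernel of its monodromy
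operator is $\nu^{(n-1)/2}$. By \cite[(4.1.5)]{T} and the Jordan types found in
\ref{dual}, the four-dimensional representation $\varphi$ has one of the shapes below,
where $\alpha$ and $\tau$ are representations of $W_F$ of dimensions one and two. The last
column follows from the Clebsch--Gordan formulas $\Sym^2S_2=S_3$, $\wedge^2S_2=S_1$ and
$\Sym^2S_4=S_3\oplus S_7$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 \rk N&\varphi&(\lambda\circ\rho)\otimes\ker\ad(N)\\\hline
 0&\rho&\Sym^2\rho\\
 1&(\alpha\otimes S_2)\oplus\tau&\nu\alpha^2\oplus\nu^{1/2}\alpha\tau\oplus\Sym^2\tau\\
 2&\tau\otimes S_2&\nu\Sym^2\tau\oplus\det\tau\\
 3&\alpha\otimes S_4&\nu\alpha^2\oplus\nu^3\alpha^2
\end{array}
$$
Since $L(s,\varphi,\Ad)$ is the $L$-factor of the $W_F$-module $\ker\ad(N)$, the entries
of \cite[Table 2]{AS} are obtained by substitution into these four lines.
\end{rem}

\begin{table}[ht]
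\centering
\caption{The parameters of \cite[Sect.\ 2.4]{RS}. The last column gives the rank of $N$
for types a, b, c, d, in this order.}
\label{table}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{3pt}
$\begin{array}{|c|c|c|c|l|}
 \hline
 &\text{irreducible summands of }\rho&\lambda\circ\rho&\text{conditions}&\rk N\\\hline\hline
 {\rm I}&\chi_1\chi_2,\ \chi_1,\ \chi_2,\ 1&\chi_1\chi_2
  &\chi_1,\ \chi_2,\ \chi_1\chi_2^{\pm1}\neq\nu^{\pm1}&0\\\hline
 {\rm II}&\chi^2,\ \nu^{1/2}\chi,\ \nu^{-1/2}\chi,\ 1&\chi^2
  &\chi^2\neq\nu^{\pm1},\ \chi\neq\nu^{\pm3/2}&1,0\\\hline
 {\rm III}&\nu^{1/2}\chi,\ \nu^{-1/2}\chi,\ \nu^{1/2},\ \nu^{-1/2}&\chi
  &\chi\neq1,\ \chi\neq\nu^{\pm2}&2,0\\\hline
 {\rm IV}&\nu^{3/2},\ \nu^{1/2},\ \nu^{-1/2},\ \nu^{-3/2}&1&&3,2,1,0\\\hline
 {\rm V}&\nu^{1/2},\ \nu^{1/2}\xi,\ \nu^{-1/2}\xi,\ \nu^{-1/2}&1&&2,1,1,0\\\hline
 {\rm VI}&\nu^{1/2},\ \nu^{1/2},\ \nu^{-1/2},\ \nu^{-1/2}&1&&2,2,1,0\\\hline\hline
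 {\rm VII}&\chi\mu,\ \mu&\chi\omega
  &\chi\neq1;\ \chi\neq\nu^{\pm1}\xi\text{ if }\xi\mu\cong\mu&0\\\hline
 {\rm VIII}&\mu,\ \mu&\omega&&0,0\\\hline
 {\rm IX}&\nu^{1/2}\mu,\ \nu^{-1/2}\mu&\xi\omega&\xi\mu\cong\mu&2,0\\\hline\hline
 {\rm X}&\omega,\ \mu,\ 1&\omega&\omega\neq\nu^{\pm1}&0\\\hline
 {\rm XI}&\nu^{1/2},\ \mu,\ \nu^{-1/2}&1&\omega=1&1,0\\\hline
\end{array}$
\end{table}

\end{document}
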